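\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf Good orientations in unions of $k$ spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\bf good} if some acyclic orientation of it contains an out-branching and an in-branching with no common arc. Bang-Jensen, Bessy, Huang and Kriesell proved that every minimal union of two edge-disjoint spanning trees is good. In their theorem the roots may be prescribed, and one edge at a root may be assigned to either branching.

We extend this theorem to any number of trees and to an arbitrary edge. Let $1\le c\le k/2$, let $G=(V,E)$ have $k(|V|-1)$ edges, and suppose that every proper subset $X$ of $V$ with $|X|\ge2$ induces at most $k(|X|-1)-c$ edges. Then $G$ decomposes into $c$ good spanning subgraphs with prescribed roots and $k-2c$ spanning trees, and any one edge can be assigned to any of the $2c$ branchings. The sparsity condition is best possible for all $k$ and $c$.

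We also prove that, for $k\ge3$, every $2k$-connected graph has $k$ edge-disjoint spanning trees two of which form a good graph with prescribed roots. The bound $2k$ is best possible. It follows that every 6-connected graph has a spanning tree whose edges can be deleted leaving a 2-connected graph. The best previous bound that we know of is 8.
\end{abstract}

\section{Introduction}

All graphs and digraphs are finite and loopless, and parallel edges are allowed. We often identify a subgraph with its edge set, and $V(A)$ denotes the set of end vertices of an edge set $A$. This paper asks what more can be required of the trees in the following classical result.

\begin{theorem}\cite{NW61,Tutte}\label{thm:NWT}
Every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees.
\end{theorem}

An {\bf out-branching} is a spanning tree oriented away from its root, and an {\bf in-branching} is a spanning tree oriented towards its root. A vertex ordering $\prec$ of a graph defines an acyclic orientation, in which each edge goes from its earlier to its later end. Following \cite{BBHK}, the ordering is {\bf good} if this orientation has an out-branching and an in-branching which are arc-disjoint. Their roots are then the first and the last vertex. A graph is {\bf good} if it has a good ordering.

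A {\bf $k$T-graph} is a union of $k$ edge-disjoint spanning trees. By an {\bf $(s,t)$-pair} we mean a 2T-graph with a good ordering that starts with $s$ and ends with $t$.

\begin{definition}
Let $k\ge 2$ and $c\ge 1$. A graph $G=(V,E)$ is a {\bf $k$-circuit of slack $c$} if $|E|=k(|V|-1)>0$ and
\begin{equation}\label{eq:slack}
|E(G[X])|\le k(|X|-1)-c\qquad\text{whenever } 2\le |X|<|V|.
\end{equation}
A {\bf $k$-circuit} is a $k$-circuit of slack $1$.
\end{definition}

By Nash-Williams' theorem on forests \cite{NW64}, the $k$-circuits are the minimal $k$T-graphs on at least two vertices. The 2-circuits are the {\bf generic circuits} of rigidity theory. Bang-Jensen, Bessy, Huang and Kriesell proved the following, using the reduction theorem of Berg and Jord\'an \cite{BJ}.

\begin{theorem}\cite{BBHK}\label{thm:old}
Let $s,t$ be distinct vertices of a generic circuit $G$ and let $e$ be an edge incident with $s$ or $t$. Then $G$ is an $(s,t)$-pair, and $e$ can be placed in either of the two branchings.
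\end{theorem}

From this Bang-Jensen and Kriesell \cite{BK} deduced that every 4-regular 4-connected graph is good. For more than two trees, the closest results that we know concern spanning subgraphs which are rigid in the plane. Such a subgraph becomes good when one edge at $s$ is added to it (see Section~\ref{sec:remarks}). Extending a theorem of Jord\'an \cite{Jordan}, Cheriyan, Durand de Gevigney and Szigeti proved the following.

\begin{theorem}\cite{CDS}\label{thm:CDS}
Let $c\ge1$ and $\ell\ge0$. After the deletion of any $3c+\ell$ or fewer edges, a $(6c+2\ell)$-connected graph contains $c$ rigid spanning subgraphs and $\ell$ spanning trees, all edge-disjoint.
\end{theorem}

For rigid subgraphs this connectivity cannot be lowered \cite{GJKV}. Bai, Bang-Jensen and Yan \cite{BBY} have recently found the sharp bound in all dimensions.

Our results apply where no rigid spanning subgraph need exist. For instance, a cycle of length $k\ge4$ with every edge taken $k-1$ times is a $k$-circuit which is not rigid. We prove that, for $c\le k/2$, every $k$-circuit of slack $c$ decomposes into $k-2c$ spanning trees and $c$ good 2T-graphs with prescribed roots. Moreover, an arbitrary edge can be placed in any one of the branchings (Theorem~\ref{thm:main}). The case $k=2$ is Theorem~\ref{thm:old} without the restriction on $e$. The slack cannot be lowered for any $k$ and $c$ (Proposition~\ref{prop:sharp}). We then show that, in a $2k$-connected graph with $k\ge3$, two of the $k$ trees of Theorem~\ref{thm:NWT} can be made to form an $(s,t)$-pair (Theorem~\ref{thm:conn}). Theorem~\ref{thm:CDS} needs connectivity $2k+2$ for this, and $2k$ is optimal.

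The sections are arranged as follows. Section~\ref{sec:frames} describes good orderings by an auxiliary digraph and identifies the obstructions, which we call traps. Section~\ref{sec:traps} contains our main tool, an exchange which shrinks a trap (Lemma~\ref{lem:exchange}). Section~\ref{sec:edge} handles the prescribed edge. The two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:conn}, and Section~\ref{sec:remarks} records what remains open.

\section{Good orderings and frames}\label{sec:frames}

Consider an ordering with first vertex $s$ and last vertex $t$. Choosing arc-disjoint branchings amounts to choosing, for each $v\ne s$, a {\bf backward edge} to an earlier vertex and, for each $v\neq t$, a {\bf forward edge} to a later vertex, with all these edges distinct. The backward edges form the out-branching and the forward edges form the in-branching.

An {\bf out-neighbour} of a vertex set $X$ in a digraph is a vertex outside $X$ which receives an arc from $X$. The first part of the next lemma is the directed $s$-$t$ numbering theorem of Cheriyan and Reif \cite{CR}, a close relative of Whitty's theorem on independent branchings \cite{Whitty}. We give a proof because we also need the second part.

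\begin{lemma}\label{lem:order}
Let $s,t$ be distinct vertices of a digraph $D$ on $V$ in which every non-empty $X\subseteq V\setminus\{s,t\}$ has at least two out-neighbours. Then there is an ordering $\prec$ from $s$ to $t$ in which every other vertex has an earlier and a later out-neighbour. If $D$ has disjoint directed paths $P$ from $u$ to $s$ and $Q$ from $v$ to $t$, then we can also achieve $u\prec v$.
\end{lemma}

\begin{proof}
We build the ordering from the left. Let $S$ be the set of vertices placed so far. We maintain that $t\notin S$ and that every vertex outside $S$ can reach $t$ in $D-S$. This holds for $S=\{s\}$, since the set of vertices violating it has no out-neighbour other than $s$.

Call $p\notin S\cup\{t\}$ a {\bf candidate} if it has an arc into $S$. A candidate exists unless $S\cup\{t\}=V$. Let $X_p$ be the set of vertices of $D-S-p$ which cannot reach $t$ in $D-S-p$. All out-neighbours of $X_p$ lie in $S\cup\{p\}$, so if $X_p\ne\emptyset$ then $X_p$ contains a candidate $p'$. Every vertex outside $S\cup X_p$, including $p$, can reach $t$ in $D-S-X_p$. Hence $X_{p'}\subseteq X_p\setminus\{p'\}$. Repeating this, we find a candidate $p^*\in X_p\cup\{p\}$ with $X_{p^*}=\emptyset$, and we place $p^*$ next. It has one out-neighbour in $S$ and one outside $S$, and the invariant is preserved.

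For the second part, suppose that $S$ contains neither $u$ nor a vertex of $Q$. Then we can take $p$ on $P$, and $X_p\cup\{p\}$ is disjoint from $Q$. Thus we can place $u$ before any vertex of $Q$.
\end{proof}

\begin{definition}
An {\bf $(s,t)$-frame} on $V$ is a digraph in which $s$ and $t$ have out-degree $0$, all other vertices have out-degree $2$, and at least two arcs leave every non-empty $X\subseteq V\setminus\{s,t\}$. Such a set $X$ is a {\bf trap} if it has only one out-neighbour. A vertex is {\bf trapped} if it lies in a trap.
\end{definition}

Two edge-disjoint spanning forests, each having two components and separating $s$ from $t$, give a frame when they are oriented towards $s$ and $t$. Let $X$ be a trap of a frame $D$, let $w$ be its out-neighbour and put $Y=X\cup\{w\}$. If $w\notin\{s,t\}$, then both arcs of $w$ must leave $Y$. So in every case
\begin{equation}\label{eq:trap}
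\text{the arcs of $D[Y]$ are exactly the $2|Y|-2$ arcs with tail in $X$.}
\end{equation}

\begin{corollary}\label{cor:pair}
A graph is an $(s,t)$-pair if and only if it is the edge-disjoint union of an $(s,t)$-frame without traps, an edge $e_s$ at $s$ and an edge $e_t$ at $t$.
\end{corollary}

\begin{proof}
Given the frame, apply Lemma~\ref{lem:order}, and use $e_s$ as the forward edge of $s$ and $e_t$ as the backward edge of $t$. Conversely, direct the backward and the forward edge of each $v\notin\{s,t\}$ away from $v$. The first and the last vertex of a set $X$ then provide two out-neighbours of $X$.
\end{proof}

\section{Removing traps}\label{sec:traps}

For $0\le c<k$ put $b_{k,c}(A)=k(|V(A)|-1)-c$. A graph is {\bf $[k,c]$-sparse} if $|A|\le b_{k,c}(A)$ for each non-empty set $A$ of its edges. (This is usually called $(k,k+c)$-sparse.) A $[k,c]$-sparse graph on $V$ with $k(|V|-1)-c$ edges is {\bf $[k,c]$-tight}. By \cite{NW64}, the $[k,0]$-tight graphs are the $k$T-graphs. We need two standard results, both of which can be found in \cite{Frank}.

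\begin{theorem}\label{thm:count}
The $[k,c]$-sparse edge sets of a graph are the independent sets of a matroid $M_{k,c}$. The rank of $A$ is the minimum of $|A_0|+\sum_{j=1}^m b_{k,c}(A_j)$ over all partitions of $A$ into a possibly empty set $A_0$ and $m\ge0$ non-empty sets $A_1,\dots,A_m$.
\end{theorem}

\begin{theorem}\cite{Edmonds}\label{thm:part}
A set $A$ can be partitioned into an independent set of a matroid $M$ and an independent set of a matroid $N$ if and only if $|A'|\le r_M(A')+r_N(A')$ for all $A'\subseteq A$.
\end{theorem}

A circuit $Z$ of $M_{k,c}$ has $b_{k,c}(Z)+1$ edges. If $Z$ could be split into two non-empty parts $Z_1,Z_2$ with at most one common vertex, we would get $|Z|\le b_{k,c}(Z_1)+b_{k,c}(Z_2)\le b_{k,c}(Z)$. Hence $Z$ remains connected when any one vertex is deleted.

In the rest of this section $k\ge3$ and $1\le c\le k/2$, and we write $M=M_{2,0}$ and $N=M_{k-2,c-1}$.

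\begin{lemma}\label{lem:strict}
Every non-empty $[k,c]$-sparse edge set $A$ satisfies $|A|<r_M(A)+r_N(A)$.
\end{lemma}

\begin{proof}
Since $2c\le k$, we have $c(k-2)/k\ge c-1$. So every non-empty $A'\subseteq A$ satisfies $b_{k-2,c-1}(A')\ge\frac{k-2}{k}|A'|$, and also $b_{2,0}(A')>\frac2k|A'|$. Theorem~\ref{thm:count} now gives $r_N(A)\ge\frac{k-2}{k}|A|$ and $r_M(A)>\frac2k|A|$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $G$ be the edge-disjoint union of an $(s,t)$-frame $D$ and a $[k-2,c-1]$-tight graph $C$, both on $V$. Let $X$ be a maximal trap of $D$ with out-neighbour $w$, put $Y=X\cup\{w\}$, and suppose that $G[Y]$ is $[k,c]$-sparse. Then $G$ is also the edge-disjoint union of an $(s,t)$-frame $D'$ and a $[k-2,c-1]$-tight graph $C'$ on $V$ such that
\begin{enumerate}
\item[(a)] each vertex outside $X$ has the same out-going arcs in $D'$ as in $D$;
\item[(b)] each vertex of $X$ has a directed path to $w$ in $D'[Y]$;
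\item[(c)] the trapped vertices of $D'$ form a proper subset of those of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the set of edges of $D[Y]$. Every non-empty $U\subseteq Y$ induces at most $2|U|-2$ edges of $K$: this follows from (\ref{eq:trap}) if $w\in U$, and from the definition of a frame otherwise. So $K$ is the union of two edge-disjoint spanning trees $T_1,T_2$ of $Y$.

For an edge $a\notin K$ with both ends in $Y$, let $M(a)$ be the unique circuit of $M$ in $K+a$. By counting, $M(a)-a$ consists of a subtree of $T_1$ and a subtree of $T_2$, both spanning $V(M(a))$. In particular $M(a)$ contains the path between the ends of $a$ in each $T_i$. For $g\in K$, let $N(g)$ be the unique circuit of $N$ in $C+g$.

Call $A\subseteq E(G[Y])$ {\bf closed} if $M(a)\subseteq A$ for all $a\in A\cap C$, and $N(g)\cap E(G[Y])\subseteq A$ for all $g\in A\cap K$. The set $E(G[Y])$ is closed. Fix a minimal non-empty closed set $A$.

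We first find an edge of $C$ which will lead out of the trap. We have $r_M(A)=|A\cap K|$, so $r_N(A)>|A\cap C|$ by Lemma~\ref{lem:strict}. Hence $N(g)\not\subseteq A$ for some $g\in A\cap K$, and then $N(g)$ has a vertex outside $Y$. We may assume that $g\in T_1$. Let $B$ be the vertex set of the component of the forest $A\cap T_1$ which contains $g$, and let $x_0$ be the vertex of $B$ closest to $w$ in $T_1$. The graph $N(g)-x_0$ is connected, and it contains an end of $g$ and a vertex outside $Y$. So it has an edge $z=xy$ with $x\in B\setminus\{x_0\}$ and $y\notin B$. Clearly $z\in C$ and $x\neq w$. If $y\in Y$, then $z\in A$, so the $(x,y)$-path of $T_1$ lies in $A$, contradicting $y\notin B$. Thus $x\in X$ and $y\notin Y$.

Let $\tilde z$ be a new edge joining $x$ and $w$. As $x\ne x_0$, the first edge of the $(x,w)$-path of $T_1$ lies in $A$. Therefore $(K\setminus A)+\tilde z$ is independent in $M$. Consider the contractions
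\[
M'=M/\bigl((K\setminus A)+\tilde z\bigr),\qquad N'=N/\bigl(C\setminus(A+z)\bigr).
\]
For every $A'\subseteq A$ we have
\[
r_{M'}(A')\ge|A'\cap K|-1,\qquad r_{N'}(A')\ge|A'\cap C|.
\]
We claim that one of these inequalities is strict when $A'\ne\emptyset$. For $A'=A$ the second is strict, because $C-z+g$ is independent in $N$. Any other non-empty $A'$ is not closed, which leaves two possibilities.
\begin{itemize}
\item $M(a)$ meets $A\setminus A'$ for some $a\in A'\cap C$. Then $(K\setminus A)\cup(A'\cap K)+a$ is independent in $M$, and the first inequality is strict.
\item $N(h)$ meets $A\setminus A'$ for some $h\in A'\cap K$. Then $(C\setminus A)\cup(A'\cap C)+h$ is independent in $N$, and the second inequality is strict.
\end{itemize}
By Theorem~\ref{thm:part}, $A$ has a partition $A_1,A_2$ such that $K'=(K\setminus A)\cup A_1+\tilde z$ is independent in $M$ and $C'=(C\setminus(A+z))\cup A_2$ is independent in $N$. Since $|K'|+|C'|=|K|+|C|$, both are tight, $K'$ on $Y$ and $C'$ on $V$.

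Split $K'$ into two spanning trees of $Y$ and orient both towards $w$. Replace the arc $\tilde z$ from $x$ to $w$ by the arc $z$ from $x$ to $y$. Let $D'$ be obtained from $D$ by using these arcs in place of $K$. All out-degrees are unchanged and (a) holds. The tree which avoids $\tilde z$ gives (b).

It remains to check that $D'$ is a frame satisfying (c). Let $\emptyset\ne U\subseteq V\setminus\{s,t\}$.
\begin{itemize}
\item If $U\cap X=\emptyset$, then the same arcs leave $U$ in $D$ and in $D'$.
\item If $U\subseteq X$, then each of the two trees supplies an arc leaving $U$. If moreover $x\in U$, then $U$ has the out-neighbour $y$ and, by (b), an out-neighbour in $Y$.
\item Otherwise $U$ meets $X$ and $U\cup X\ne X$. By maximality, $U\cup X$ has two out-neighbours in $D$. Any of these other than $w$ lies outside $Y$ and is an out-neighbour of $U$ in $D'$. If one of them is $w$, then $w\notin U$, and (b) gives an out-neighbour of $U$ in $Y$. So $U$ has two out-neighbours in $D'$.
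\end{itemize}
Hence $D'$ is a frame, and each of its traps is a trap of $D$ disjoint from $X$ or a subset of $X\setminus\{x\}$.
\end{proof}

Repeated application gives the following.

\begin{corollary}\label{cor:untrap}
If a $[k,c]$-sparse graph decomposes into an $(s,t)$-frame and a spanning $[k-2,c-1]$-tight graph, then it has such a decomposition in which the frame has no traps.\qed
\end{corollary}

\section{Placing an edge between the roots}\label{sec:edge}

A non-empty vertex set $X$ of a $[k,0]$-sparse graph is {\bf full} if it induces $k(|X|-1)$ edges. Single vertices are full. If two full sets meet, then their union and intersection are full, since the number of induced edges is supermodular. Call two vertices {\bf equivalent} if they lie in a common full set. This is an equivalence relation, and adding an edge preserves $[k,0]$-sparsity exactly when its ends are not equivalent.

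\begin{lemma}\label{lem:two}
Let $L$ be a graph and let $e,f$ be new edges such that $L+e$ and $L+f$ are 2T-graphs. Then $E(L)$ has a partition $F,T$ such that $F+e$, $F+f$ and $T$ are spanning trees.
\end{lemma}

\begin{proof}
We use induction on the number $n$ of vertices, by means of Henneberg moves. For $n=2$ take $F=\emptyset$. Let $n\ge3$. The graph $L+e+f$ has $2n-1$ edges, so it has a vertex $z$ of degree at most 3. Note that $z$ has degree at least 2 in both $L+e$ and $L+f$. Put $L'=L-z$.

Suppose that $z$ is an end of both $e$ and $f$. Then $z$ has one edge in $L$, and $L'$ is a 2T-graph. Let $F$ be one of its trees and let $T$ be the other one together with the edge at $z$.

Suppose that $z$ is an end of just one of them, say of $f=zy$. Then $z$ has exactly two edges $za,zb$ in $L$, and $L'+e$ is a 2T-graph. As $L+f$ is $[2,0]$-sparse, $a,b,y$ are not all equivalent in $L'$. So we may assume that $L'+ay$ is a 2T-graph. Apply induction to $L',e,ay$, and then add $za$ to $F$ and $zb$ to $T$.

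Finally suppose that $z$ is an end of neither. If $z$ has degree 2, apply induction to $L'$ and give one edge at $z$ to each part. Otherwise let $za_1,za_2,za_3$ be the edges at $z$. The vertices $a_1,a_2,a_3$ are not all equivalent in $L'+e$, so at most one of the three pairs $a_i,a_j$ with $i<j$ is equivalent there. The same holds in $L'+f$. Hence we may assume that $a_1,a_2$ are equivalent in neither graph. Apply induction to $L'+a_1a_2$, replace the new edge by $a_1z$ and $za_2$ in its part, and add $za_3$ to the other part.
\end{proof}

\begin{lemma}\label{lem:path}
Let $G$ be a $k$T-graph with $k\ge2$, let $s\neq t$, and let $e$ be an edge whose ends lie in every full set containing $s$ and $t$. Then $G$ has a decomposition into $k$ spanning trees in which $e$ lies on the $(s,t)$-path of its tree.
\end{lemma}

\begin{proof}
Given a decomposition $T_1,\dots,T_k$, a {\bf chain} is a sequence of edges $g_1,\dots,g_m$ in which $g_1$ separates $s$ from $t$ in its tree, and each $g_{j+1}$ separates the ends of $g_j$ in the tree containing $g_{j+1}$. Let $A$ be the set of edges which occur in chains. Then $A$ is connected, $s,t\in V(A)$, and the ends of each edge of $A$ are joined by a path in each $A\cap T_i$. So $V(A)$ is full and $A=E(G[V(A)])$. Hence some chain ends with $e$.

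Choose the decomposition and a chain $g_1,\dots,g_m=e$ with $m$ minimum, and suppose that $m\ge2$. Then $g_1\ne g_2$, so we may assume that $g_1\in T_1$ and $g_2\in T_2$. Let $W$ be the smallest full set of the 2T-graph $H=T_1\cup T_2$ which contains $s$ and $t$. Both $T_1[W]$ and $T_2[W]$ are trees, so $g_1,g_2\in H[W]$. Let $i\ge2$ be the largest index with $g_i\in H[W]$, and let $f$ be a new edge joining $s$ and $t$. By the minimality of $W$, the graph $H[W]-g_i+f$ is a 2T-graph. By Lemma~\ref{lem:two}, $H[W]$ splits into two spanning trees of $W$ such that $g_i$ separates $s$ from $t$ in one of them.

Use these two trees in place of $T_1[W]$ and $T_2[W]$. Each edge outside $H[W]$ stays in its tree and separates the same pairs of vertices as before. So $g_i,\dots,g_m$ is a shorter chain, a contradiction.
\end{proof}

\section{$k$-circuits decompose into good graphs and trees}\label{sec:main}

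\begin{theorem}\label{thm:main}
Let $k\ge2$ and $1\le c\le k/2$. Let $G$ be a $k$-circuit of slack $c$, let $s_i,t_i$ be two distinct vertices for each $i=1,\dots,c$, and let $e$ be any edge of $G$. Then $G$ is the edge-disjoint union of $k-2c$ spanning trees and spanning subgraphs $H_1,\dots,H_c$, where $H_i$ is an $(s_i,t_i)$-pair. Moreover, we can achieve either of the following:
\begin{enumerate}
\item[(i)] $e$ belongs to the out-branching of $H_c$;
\item[(ii)] $e$ belongs to the in-branching of $H_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Reversing an ordering interchanges the two roots and the two branchings, so it suffices to achieve (i). Every vertex has degree at least $k$, so there are distinct edges $e_1,\dots,e_{c-1}$, different from $e$, with $e_i$ incident with $s_i$. The graph $R_1=G-\{e,e_1,\dots,e_{c-1}\}$ is $[k,c]$-tight.

We split off $H_1,\dots,H_{c-1}$ in turn. Let $i<c$ and suppose that $R_i$ is $[k',c']$-tight, where $k'=k-2(i-1)$ and $c'=c-(i-1)$. Note that $2\le c'\le k'/2$. Let $f$ be a new edge joining $s_i$ and $t_i$. Contracting $f$ lowers ranks by at most one, so by Lemma~\ref{lem:strict} we may apply Theorem~\ref{thm:part} to $M_{2,0}/f$ and $M_{k'-2,c'-1}$. We obtain a partition $L,C$ of $E(R_i)$ such that $L+f$ is $[2,0]$-sparse and $C$ is $[k'-2,c'-1]$-sparse. By counting, both are tight.

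Split $L+f$ into spanning trees $T_1,T_2$ with $f\in T_1$, and let $e_i'$ be the last edge of the $(s_i,t_i)$-path of $T_2$. The forests $T_1-f$ and $T_2-e_i'$ give a frame. By Corollary~\ref{cor:untrap}, $R_i-e_i'$ decomposes into an $(s_i,t_i)$-frame without traps and a $[k'-2,c'-1]$-tight graph $R_{i+1}$. By Corollary~\ref{cor:pair}, this frame and the edges $e_i,e_i'$ form an $(s_i,t_i)$-pair $H_i$.

It remains to find $H_c$. Write $s=s_c$, $t=t_c$ and $h=k-2c+2$. The graph $R_c$ is $[h,1]$-tight. Therefore $R_c+e$ is an $h$T-graph in which every full set with at least two vertices contains the ends of $e$. By Lemma~\ref{lem:path}, it splits into spanning trees $T_1,\dots,T_h$ such that $e=uv$ lies on the $(s,t)$-path of $T_1$, with $u$ closer to $s$ than $v$.

Orient $T_1-e$ towards $s$ and $t$, orient $T_2$ towards $v$, and direct $e$ from $v$ to $u$. Now $s$ and $t$ have one out-going arc each, say $e_s$ and $e_t$, and all other vertices have two. Delete $e_s$ and $e_t$. The result is a frame $D$, because a non-empty set $X$ induces at most $2|X|-2$ edges of $T_1\cup T_2$. It has the following property.
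\begin{itemize}
\item[$(*)$] $D$ has disjoint directed paths from $u$ to $s$ and from $v$ to $t$. Either $e$ is an arc of $D$ from $v$ to $u$, or $v=t$ and $e=e_t$.
\end{itemize}

Put $G'=R_c+e-e_s-e_t$. Suppose that $D$ has a maximal trap $X$, with out-neighbour $w$, and let $Y=X\cup\{w\}$. By $(*)$, either $v=t$ or there are directed paths from $v$ to $s$ and to $t$ which share only $v$. So $v\notin X$, and (\ref{eq:trap}) shows that $e$ is not an edge of $G'[Y]$. Hence $G'[Y]$ is $[h,1]$-sparse. For $h=2$ this contradicts (\ref{eq:trap}), so in that case there is no trap.

For $h\ge3$ we apply Lemma~\ref{lem:exchange} to $G'$ with parameters $h$ and $1$, and we check that $(*)$ survives. The arcs leaving $v$ are unchanged by (a). A directed path which meets $X$ and ends in a root leaves $X$ exactly once, through $w$. So at most one of the two paths in $(*)$ meets $X$, and then the other avoids $Y$. By (b), the segment of the former inside $Y$ can be rerouted in $D'[Y]$.

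After finitely many steps $G'$ is the union of $h-2=k-2c$ spanning trees and a frame which satisfies $(*)$ and has no traps. Lemma~\ref{lem:order} gives an ordering with $u\prec v$. In this ordering the frame and $e_s,e_t$ form an $(s,t)$-pair, and $e$ is the backward edge of $v$.
\end{proof}

\begin{corollary}
For every $k\ge2$ and all distinct vertices $s,t$, a $k$-circuit is the edge-disjoint union of a spanning $(s,t)$-pair and $k-2$ spanning trees. Any given edge can be placed in either branching of the pair.\qed
\end{corollary}

Two edges cannot always be prescribed for the same pair. In $K_4$ with the ordering $s,a,b,t$, the out-branching is $\{sa,ab,st\}$ or $\{sa,sb,at\}$, so $st$ and $ab$ always lie in the same branching. Condition (\ref{eq:slack}) cannot be weakened either, even if we choose the roots freely and do not ask for the remaining trees.

\begin{proposition}\label{prop:sharp}
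Let $1\le c\le k/2$. There are infinitely many $k$T-graphs which satisfy (\ref{eq:slack}) with $c-1$ in place of $c$, but do not have $c$ edge-disjoint good spanning subgraphs.
\end{proposition}

\begin{proof}
Take a wheel with $m>2c$ rim vertices. Give each spoke multiplicity $k-c+1$ and each rim edge multiplicity $c-1$. This graph has $km$ edges. The hub together with $j$ rim vertices, $1\le j<m$, induces at most $(k-c+1)j+(c-1)(j-1)=kj-(c-1)$ edges. A set of $j\ge2$ rim vertices induces at most $(c-1)(2j-3)\le k(j-1)-(c-1)$ edges. So the graph is a $k$T-graph with the stated sparsity.

In a good spanning subgraph, each rim vertex other than the roots has a backward and a forward edge, and these are not both spokes. Such a subgraph therefore contains at least $m-2$ rim edges. But $c(m-2)>(c-1)m$.
\end{proof}

\section{$2k$-connected graphs}\label{sec:conn}

Fix $k\ge3$. An {\bf $(s,t)$-packing} of a graph consists of a spanning $(s,t)$-pair and $k-2$ spanning trees, all edge-disjoint. A vertex set $Y$ of $G$ is {\bf flexible} if $|Y|\ge3$ and $G[Y]$ has an $(s,t)$-packing for all distinct $s,t\in Y$. Contracting such sets, and later expanding them with suitable local roots, is an idea from \cite{BBHK,BK}. The count in Claim~\ref{cl:count} follows the method of Lov\'asz and Yemini \cite{LY}, in the form used in \cite{CDS}.

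\begin{lemma}\label{lem:add}
Let $f$ be a new edge with both ends in a flexible set $Y$ of $G$. If $G+f$ has an $(s,t)$-packing, then so does $G$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the first and the last vertex of $Y$ in the ordering of the given packing, and take an $(a,b)$-packing of $G[Y]$. In each of the $k-2$ trees, replace the edges inside $Y$ by the corresponding tree of $G[Y]$. This gives $k-2$ connected spanning subgraphs of $G$.

Give the vertices of $Y$ their backward and forward edges from the packing of $G[Y]$. In addition, $a$ keeps its old backward edge if $a\ne s$, and $b$ keeps its old forward edge if $b\ne t$. The vertices outside $Y$ keep their edges. Direct each of these edges away from the vertex it belongs to. A non-empty set $X$ which avoids $s$, $t$ and $Y$ has two out-neighbours as before. Each $v\in Y\setminus\{s,t\}$ has a directed path through $a$ to $s$ and one through $b$ to $t$, and these share only $v$. So a set $X$ which avoids $s,t$ and meets $Y$ also has two out-neighbours. Now apply Corollary~\ref{cor:pair}.
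\end{proof}

\begin{theorem}\label{thm:conn}
Let $k\ge3$, let $G=(V,E)$ be a $2k$-connected graph and let $F$ be a set of at most $k$ edges. For all distinct $s,t\in V$, the graph $G-F$ has $k$ edge-disjoint spanning trees two of which form an $(s,t)$-pair.
\end{theorem}

\begin{proof}
We may assume that $G$ is simple. Starting from $G-F$, keep adding an edge between two vertices which lie in a common flexible set of the current graph and are joined by fewer than $k$ edges. Let $G^*$ be the final graph. By Lemma~\ref{lem:add}, it suffices to show that $V$ is flexible in $G^*$. Suppose that it is not. Call the maximal flexible sets of $G^*$ {\bf bodies}. Any two vertices of a body are joined by $k$ edges of $G^*$.

Two bodies have at most one common vertex. Otherwise their union is spanned by a 2-connected graph with all edges of multiplicity $k$. Lemma~\ref{lem:order} applies to this graph with each edge directed both ways. Using one copy of each edge for each branching and for each tree, we see that the union is flexible, contrary to maximality.

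A {\bf pin} is a vertex which lies in at least two bodies. For a body $Y$, let $p(Y)$ be the number of its pins, and let $q(Y)$ be the number of edges of $G$ from its other vertices to $V\setminus Y$. Call $Y$ {\bf small} if $p(Y)=0$ and $q(Y)\le2k+1$, and {\bf large} otherwise.

\begin{claim}\label{cl:bodies}
In a small body $Y$, every vertex has at most two edges to $V\setminus Y$, and at most one vertex has two. A large body $Y$ satisfies $q(Y)+kp(Y)\ge2k+2$.
\end{claim}

For each proper subset $P$ of $Y$, at least $2k-|P|$ edges of $G$ join $Y\setminus P$ to $V\setminus Y$. In a small body, a vertex with three edges to $V\setminus Y$, or two vertices with two such edges each, would therefore give $q(Y)\ge2k+2$. Now let $Y$ be large. The inequality holds by definition if $p(Y)=0$, and it follows from $3k\ge2k+2$ if $p(Y)\ge3$. If $p(Y)\in\{1,2\}$, then $q(Y)\ge2k-p(Y)$, and the inequality follows from $k\ge3$. This proves the claim.

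Let $E_0$ be the set of edges of $G$ whose ends are not in a common body. For each large body $Y$ choose a $[k,1]$-tight spanning subgraph $R_Y$ of $G^*[Y]$. For example, fix $a,b\in Y$, join $a$ to every other vertex by $k-1$ edges, and join $b$ to every vertex of $Y\setminus\{a,b\}$ by one edge. Take the graph on $V$ formed by $E_0\setminus F$ and all the $R_Y$, and contract each small body. Call the result $\Gamma$ and its vertices {\bf nodes}. Each edge of $\Gamma$ is still regarded as an edge of $G^*$, with ends in $V$.

\begin{claim}\label{cl:count}
$\Gamma$ is not $[k,1]$-sparse.
\end{claim}

Let $\Gamma$ have $n$ nodes, of which $n_0$ are in no large body. Since $V$ is not a body, $n\ge2$. Each of the $n_0$ nodes is incident with at least $2k$ edges of $E_0$. A pin which lies in $m\ge2$ bodies is counted $m\ge1+m/2$ times when their sizes are added. Summing over the large bodies, we get
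\[
2|E_0|\ge2kn_0+\sum_Y q(Y),\qquad \sum_Y|Y|\ge n-n_0+\frac12\sum_Yp(Y).
\]
With $|R_Y|=k|Y|-k-1$ and Claim~\ref{cl:bodies} this yields
\[
|E(\Gamma)|\ge kn-|F|+\frac12\sum_Y\bigl(q(Y)+kp(Y)-2k-2\bigr)\ge k(n-1),
\]
which proves the claim.

Let $J$ be a circuit of $M_{k,1}$ in $\Gamma$. It is a $k$T-graph, so each of its nodes has degree at least $k\ge3$. Deleting any edge of $J$ leaves a $[k,1]$-tight graph on the same nodes. Let $W\subseteq V$ be the union of the nodes of $J$. The set $W$ is not contained in a body, since $J$ has at least two nodes and is not contained in any $R_Y$. As $G$ is simple, it follows that $|W|\ge3$. We reach a contradiction by showing that $W$ is flexible. Let $s,t\in W$ be distinct, and let $\bar s,\bar t$ be their nodes.

\medskip\noindent{\bf Case 1: $\bar s\ne\bar t$.}
Say that an edge of $J$ is {\bf barred at $s$} if $\bar s$ is a small body and the edge is incident with $s$, and similarly for $t$. By Claim~\ref{cl:bodies}, at most two edges are barred at each of $s$ and $t$. Let $e_s$ be any edge of $J$ at $\bar s$ which is not barred at $s$, chosen incident with $t$ if possible. Put $R=J-e_s$. Consider the node sets $U$ which contain $\bar s,\bar t$ and induce $k(|U|-1)-1$ edges of $R$. By supermodularity they are closed under intersection. Let $U_0$ be the smallest one.

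We show that $R[U_0]$ has an edge $e_t$ at $\bar t$ which is not barred at $t$. If $|U_0|\ge3$, then sparsity of $R[U_0\setminus\{\bar t\}]$ shows that $\bar t$ has at least $k\ge3$ edges in $R[U_0]$, which is enough. Suppose that $U_0=\{\bar s,\bar t\}$ and that all $k-1\ge2$ edges of $R[U_0]$ are barred at $t$. They belong to the simple graph $G$, so one of them is not incident with $s$. By its choice, $e_s$ is then incident with $t$ as well. So $t$ has three edges leaving its small body, contradicting Claim~\ref{cl:bodies}.

Add two new edges $\bar s\bar t$ to $R-e_t$. By the choice of $e_t$ the result is $[k,0]$-tight, and in a decomposition into spanning trees the new edges lie in different trees. So $R-e_t$ is the union of an $(\bar s,\bar t)$-frame and $k-2$ spanning trees. By Corollaries~\ref{cor:untrap} and~\ref{cor:pair}, $J$ has an $(\bar s,\bar t)$-packing in which $e_s$ is the forward edge of $\bar s$ and $e_t$ is the backward edge of $\bar t$. Fix its ordering.

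Suppose that a small body $Y\notin\{\bar s,\bar t\}$ has a backward edge $\alpha$ and a forward edge $\beta$ with the same end $w\in Y$. By Claim~\ref{cl:bodies}, the other edges of $J$ at $Y$ have distinct ends in $Y\setminus\{w\}$. Let $T$ be one of the $k-2\ge1$ trees. Let $\alpha'$ and $\beta'$ be the edges of $T$ at $Y$ on the cycles of $T+\alpha$ and $T+\beta$, respectively.
\begin{itemize}
\item If $\alpha'$ leads to an earlier node, interchange the roles of $\alpha$ and $\alpha'$.
\item Otherwise, if $\beta'$ leads to a later node, interchange the roles of $\beta$ and $\beta'$.
\item Otherwise $\alpha'$ leads to a later node and $\beta'$ to an earlier one. Then $\alpha'\ne\beta'$, so $T-\alpha'-\beta'+\alpha+\beta$ is a spanning tree. Use it in place of $T$, and make $\beta'$ the backward edge and $\alpha'$ the forward edge of $Y$.
\end{itemize}
These changes affect neither the ordering nor the backward and forward edges of other nodes. So we may assume that, for every such small body, the two edges have different ends in the body.

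Now replace each small body $Y$ of $J$ in the ordering by a list of its vertices. The list starts with the end of the backward edge (with $s$, if $Y=\bar s$) and finishes with the end of the forward edge (with $t$, if $Y=\bar t$). We have arranged that these two vertices are distinct. Consecutive vertices of the list are joined by $k$ edges, and we give one to each branching and one to each tree. The result is an $(s,t)$-packing of $G^*[W]$.

\medskip\noindent{\bf Case 2: $s$ and $t$ lie in the same small body $Y$.}
By Claim~\ref{cl:bodies}, $J$ has an edge $xy$ with $x\in Y$ which is the only edge from $x$ to $V\setminus Y$. Pick $s'\in Y\setminus\{x\}$ and apply Case~1 to the roots $s',y$ with $e_s=xy$. In the resulting packing, $xy$ is the forward edge of $x$, and no backward or forward edge of a vertex of $W\setminus Y$ leads to $x$. Move $x$ to the end of the ordering and let $xy$ be the forward edge of $y$. Now every vertex of $W\setminus Y$ has a backward and a forward edge. Direct these away from it. Then every non-empty subset of $W\setminus Y$ has two out-neighbours.

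Discard the edges used inside $Y$, and take instead $k$ copies of a Hamiltonian $(s,t)$-path of $G^*[Y]$. Give one copy to each tree. Direct the other two towards $s$ and towards $t$, respectively. Every subset of $W\setminus\{s,t\}$ which meets $Y$ has two out-neighbours on this path. By Corollary~\ref{cor:pair} we have an $(s,t)$-packing of $G^*[W]$.

\medskip
So $W$ is flexible, although it is not contained in a body. This contradiction completes the proof.
\end{proof}

None of the three bounds in Theorem~\ref{thm:conn} can be improved. The $(2k-1)$-connected graph $K_{2k-1,2k-1}$ has too few edges for $k$ spanning trees. Deleting $k+1$ edges at a vertex of degree $2k$ leaves too few edges at that vertex. For $k=2$, join two copies of $K_5$ by a matching of four edges, delete two of these, and let $s,t$ be the ends of a third. In a frame without traps the fourth edge would have to be directed both ways.

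\begin{corollary}\label{cor:kriesell}
For $k\ge3$, every $2k$-connected graph has $k-2$ edge-disjoint spanning trees whose edges can be deleted leaving a 2-connected graph. In particular, every 6-connected graph $G$ has a spanning tree $T$ such that $G-E(T)$ is 2-connected.
\end{corollary}

\begin{proof}
Take an edge $st$ and apply Theorem~\ref{thm:conn} with $F=\{st\}$. Let $H$ be the $(s,t)$-pair. If a vertex $w$ is deleted from $H$, then all earlier vertices are still joined to $s$ and all later vertices to $t$. Hence $H+st$ is 2-connected.
\end{proof}

The last statement concerns the 2-connected case of Kriesell's problem on removable spanning trees (see \cite{Jordan}). It was proved for 12-connected graphs in \cite{Jordan} and for 8-connected graphs in \cite{CDS}, and the general bound of \cite{BBY} also gives 8. Gu \cite{Gu} proved it for those 6-connected graphs which are essentially 8-connected.

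\section{Remarks and open problems}\label{sec:remarks}

The proof of Theorem~\ref{thm:main} gives a polynomial algorithm. A minimal closed set in Lemma~\ref{lem:exchange} is a terminal strong component of the digraph defined by the circuits $M(a)$ and $N(g)$. Each exchange is one matroid partition problem, and fewer than $|V|$ exchanges are needed for each pair.

We have not been able to extend Theorem~\ref{thm:conn} to several pairs.

\begin{problem}\label{prob:all}
Let $2\le c\le k/2$. Does every $2k$-connected graph contain $c$ good spanning 2T-graphs and $k-2c$ spanning trees, all edge-disjoint?
\end{problem}

Connectivity $2k+2c$ is sufficient by Theorem~\ref{thm:CDS}. Indeed, set aside one edge at each root $s_i$ and find $c$ minimally rigid, that is $[2,1]$-tight, spanning subgraphs and $k-2c$ spanning trees in the rest. As in the proof of Theorem~\ref{thm:main}, the $i$th of these subgraphs consists of an $(s_i,t_i)$-frame and an edge at $t_i$. By (\ref{eq:trap}) the frame has no traps.

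Theorem~\ref{thm:main} prescribes an arbitrary edge for only one of the pairs.

\begin{problem}
In Theorem~\ref{thm:main}, can one prescribe $c$ distinct edges, one for each $H_i$, together with the branchings that are to contain them?
\end{problem}

\end{document}
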